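\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}_T}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dimH}{\operatorname{dim}_H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lmin}{\lambda_{\min}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Pinched points without partial hyperbolicity]{Pinched points of chaotically driven monotone maps without partial hyperbolicity}
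\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study skew products with increasing interval maps in the fibres and a baker map or an Anosov surface diffeomorphism in the base. Let $P$ be the set of base points over which the global attractor is a single point. Keller and Otani gave a variational formula for $\dimH(P)$ for partially hyperbolic systems whose fibre maps have negative Schwarzian derivative and depend only on the stable coordinate of a baker map. We prove their formula with neither partial hyperbolicity nor a Schwarzian condition. If the fibre maps depend on both coordinates, either one of the two usual bunching inequalities suffices. If both are dropped, the formula can be wrong by almost $1$, even for $C^r$ systems with negative Schwarzian derivative. We also answer the question of Keller and Otani about the critical case: the possible values of $\dimH(P)$ are exactly $0$ and the numbers in $[1,2]$.
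\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are skew products
\[
f:\Theta\times I\to\Theta\times I,\qquad f(\theta,y)=(T\theta,f_\theta(y)),
\]
over an invertible map $T$, whose fibre maps are increasing $C^1$ maps of a compact interval $I$ into its interior. Write $f^n_\theta=f_{T^{n-1}\theta}\circ\dots\circ f_\theta$. The intervals $f^n_{T^{-n}\theta}(I)$ decrease to the fibre $[\varphi^-(\theta),\varphi^+(\theta)]$ of the global attractor. We ask for the size of the $T$-invariant set of \emph{pinched points}
\[
P:=\{\theta\in\Theta:\varphi^-(\theta)=\varphi^+(\theta)\}.
\]

Let $\cM$ be the set of $T$-invariant probability measures. An \emph{invariant graph} for $\nu\in\cM$ is a measurable $\psi:\Theta\to I$ with $f_\theta(\psi(\theta))=\psi(T\theta)$ for $\nu$-a.e.\ $\theta$. Its \emph{exponent} is $\int\log f_\theta'(\psi(\theta))\,d\nu$. With $\|\cdot\|$ denoting the supremum norm on $I$, put
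\[
\lambda^*(\nu):=\lim_{n\to\infty}\frac1n\int\log\|(f^n_\theta)'\|\,d\nu(\theta),\qquad
\lmin:=\inf_{\nu\in\cM}\lambda^*(\nu).
\]
For ergodic $\nu$, this is the largest exponent of an invariant graph (Lemma~\ref{lem:lambda}).

We call the fibre maps \emph{sigmoidal} if they are restrictions of uniformly bounded increasing $C^3$ maps of $\R$ with negative Schwarzian derivative, whose global attractor lies in $\Theta\times I$. For such maps the following is known.

\begin{proposition}[\cite{Jager,Otani}, see {\cite[Proposition 1.1]{KO}}]\label{prop:three}
Let the fibre maps be sigmoidal and let $\nu$ be ergodic. Up to null sets there are at most three invariant graphs $\varphi^-\le\varphi^*\le\varphi^+$. Those different from $\varphi^*$ have negative exponent, and $\varphi^*$ has non-negative exponent unless it is the only one.
\end{proposition}

So in the sigmoidal case $\lambda^*$ is the exponent of $\varphi^*$, as in \cite{KO}, and every invariant graph of an ergodic measure $\nu$ with non-negative exponent has exponent $\lambda^*(\nu)$.

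\subsection{The contribution of this paper}
Keller and Otani \cite[Theorem 5]{KO} consider a baker map and sigmoidal fibre maps that depend only on the stable coordinate, in a $C^2$ way. They also assume that the fibres are contracted less strongly than the stable direction of the base. They prove that $P=\emptyset$ if $\lmin>0$, and that
\begin{equation}\label{eq:formula}
\dimH(P)=1+\sup\left\{\frac{h_\nu(T)}{\int\chi^s\,d\nu}:\nu\in\cM,\ \lambda^*(\nu)\le0\right\}
\end{equation}
if $\lmin<0$. Here $\chi^s=-\log\|DT|E^s\|$. They ask which values $\dimH(P)$ can take when $\lmin=0$.

We show that partial hyperbolicity and the Schwarzian condition can both be dropped, and that H\"older dependence is enough. The formula also holds over Anosov maps, and for fibre maps that depend on both coordinates, under a single bunching inequality (Theorem~\ref{theo:dim}).

One would like \eqref{eq:formula} to hold for all smooth sigmoidal systems with $P\ne\emptyset$. We disprove this in two ways. The formula fails at $\lmin=0$, where we determine all possible values of $\dimH(P)$ (Theorem~\ref{theo:critical}). It also fails for $\lmin<0$ if the fibre maps depend on both coordinates and are not bunched, although in every family of translates such failures are confined to countably many parameters (Theorem~\ref{theo:unbunched}).

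\subsection{Relations to earlier work on pinched points}
The strategy of deriving \eqref{eq:formula} from the existence of a regular invariant graph is due to \cite{KO}, and the lower bound in their setting is from \cite{Otani}. For multiplicatively forced concave maps, where an invariant baseline is given in advance, the corresponding formula was proved in \cite{KO12}, also over Anosov maps. Lemmas~\ref{lem:pinch}b and~\ref{lem:thermo} below adapt arguments from that paper.

Fadaei, Keller and Ghane \cite{FKG} allow sigmoidal maps to depend on both coordinates, provided the fibres are expanded less strongly than the base. They conjugate such systems to ones that depend only on the stable coordinate, and they describe the structure of $P$. Pinched points of step skew products are studied in \cite{DM}.

\subsection{Relations to the regularity theory of invariant graphs}
The strong stable fibres of \cite{KO} pass through every point, and this is why partial hyperbolicity is needed there. We only need stable curves through the points of a repelling graph, and these exist without any domination. The same mechanism underlies the regularity results for graphs with non-zero exponent in \cite{Stark,HNW}. Our proof follows Liv\v sic's treatment of measurable coboundaries \cite{Livsic}.

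The counterexample in Theorem~\ref{theo:unbunched} uses exponentially small perturbations supported on long cylinders. This device is familiar from linear cocycles that are not fibre bunched, see e.g.\ \cite{Butler}.

\section{Monotone branches driven by a hyperbolic map: Model and results}

\subsection{Preliminaries}
The generalized baker map with parameter $a\in(0,1)$ is
\[
T(\xi,x)=\begin{cases}(\xi/a,\ ax)&\text{if }\xi\in[0,a),\\ ((\xi-a)/(1-a),\ a+(1-a)x)&\text{if }\xi\in[a,1).\end{cases}
\]
The second coordinate of $T^{-1}(\xi,x)$ depends only on $x$ and is denoted by $\tau(x)$. The following is assumed throughout.

\begin{hypothesis}\label{hyp}
$\Theta=\T^2$, and $T$ is a generalized baker map or a $C^2$ Anosov diffeomorphism. The function $(\theta,y)\mapsto f_\theta(y)$ is $\alpha$-H\"older for some $\alpha\in(0,1]$. The function $(\theta,y)\mapsto f_\theta'(y)$ is positive and H\"older.
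\end{hypothesis}

Let $\chi^s=-\log\|DT|E^s\|$ and $\chi^u=\log\|DT|E^u\|$, computed in a metric for which both are positive. We shall refer to three additional conditions, of which at most one is needed at a time.
\begin{enumerate}
\item[(O)] $T$ is a baker map, and $f_{(\xi,x)}=f_x$ depends only on $x$.
\item[(U)] There is $\kappa<1$ with $f_\theta'(y)\le\kappa\, e^{\alpha\chi^u(\theta)}$ for all $(\theta,y)$.
\item[(S)] There is $\kappa<1$ with $f_\theta'(y)\ge\kappa^{-1}e^{-\alpha\chi^s(\theta)}$ for all $(\theta,y)$.
\end{enumerate}
The systems of \cite{KO} are sigmoidal and satisfy \emph{both} (O) and (S) with $\alpha=1$; take for $I$ their interval $J$. Condition (U) is a pointwise version of the assumption in \cite{FKG}.

We code $T$ by a Markov partition \cite{Bowen} and identify it with the shift on a mixing subshift of finite type $\Sigma$. For a baker map, $\Sigma=\{0,1\}^\Z$. This adds countably many segments and a second copy of the fixed point, which affects none of our statements. Topological notions refer to $\Sigma$, whereas $\dist$ and $\dimH$ refer to the images in the surface (in the unit square, for a baker map).

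The function $\varphi^+$ is upper and $\varphi^-$ is lower semi-continuous, so $P$ is a $G_\delta$-set. A \emph{Gibbs measure} is the equilibrium state of a H\"older potential. We write
\[
\Delta(\nu):=\frac{h_\nu(T)}{\int\chi^s\,d\nu},\qquad D:=\sup_{\lambda^*(\nu)\le0}\Delta(\nu),\qquad D^+:=\lim_{t\downarrow0}\ \sup_{\lambda^*(\nu)\le t}\Delta(\nu).
\]
The potential $-\chi^s$ has pressure zero. Its equilibrium state $m$ is the only measure with $\Delta(m)=1$. For a baker map, $m$ is Lebesgue measure.

\subsection{Rigidity and the dimension formula}

\begin{theorem}[Rigidity]\label{theo:rigid}
Assume that (O) or (U) holds and $P\ne\emptyset$, or that (S) holds and $\lmin<0$. If $\lambda^*(\nu)>0$ for some Gibbs measure $\nu$, then $P$ is dense, and $\varphi^\pm|_P$ extends to a H\"older function $\hat\varphi:\Sigma\to I$ that is invariant everywhere. Every invariant graph of a Gibbs measure with positive exponent equals $\hat\varphi$ almost everywhere.
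\end{theorem}

\begin{theorem}[Dimension formula]\label{theo:dim}\quad
\begin{enumerate}[a)]
\item Assume (O) or (U). If $\lmin>0$, then $P=\emptyset$.
\item Assume (O), (U) or (S). If $\lmin<0$, then $P$ is residual and
\[
\dimH(P)=1+D .
\]
The supremum $D$ is attained by exactly one measure, and this is a Gibbs measure.
\item Assume (O) or (U). If $\lmin=0$, then either $P=\emptyset$ or $1\le\dimH(P)\le1+D^+$. For sigmoidal fibre maps, $D^+$ can be replaced by $D$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:lambda}, $\lmin$ is also the infimum of $\lambda^*$ over all Gibbs measures. Hence parts a) and b) contain \cite[Theorem 5]{KO}.

\begin{example}
For $f_x(y)=\arctan(ry)+\varepsilon\cos(2\pi x)$, the hypotheses of \cite{KO} are verified there for $r$ near $1$ and small $\varepsilon$. Theorem~\ref{theo:dim} applies to all $r>0$ and $\varepsilon\in\R$. It still applies if $\arctan$ is replaced by any bounded $C^2$ function with positive derivative.
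\end{example}

\subsection{The critical case}
Let $F(y):=y/\sqrt{1+y^2}$. Its Schwarzian derivative is $-\frac32(2+y^2)(1+y^2)^{-2}<0$. For a baker map and $t\in[0,1]$, put
\[
d(t):=\max\left\{\Delta(\nu):\int\cos(2\pi x)\,d\nu\ge t\right\}.
\]

\begin{theorem}[Values at $\lmin=0$]\label{theo:critical}
All systems in this theorem satisfy the hypotheses of \cite{KO}.
\begin{enumerate}[a)]
\item Let $T$ be any generalized baker map, let $\epsilon>0$ be small, and let
\[
f_x(y)=\frac{y}{\sqrt{1+y^2}+\epsilon\,(t-\cos2\pi x)\,y},\qquad t\in[0,2].
\]
Then $\lambda^*\equiv0$, so $D=1$. We have $\dimH(P)=1+d(t)$ for $t\le1$, and $P=\emptyset$ for $t>1$. The function $d$ is continuous, with $d(0)=1$ and $d(1)=0$.
\item Let $a=1/2$ and $\varepsilon>0$. There are two $C^\infty$ systems with the same function $\lambda^*$, with $\lmin=0$, and with $\nu(P)=0$ for all $\nu\in\cM$, such that $P=\emptyset$ for one of them and $\dimH(P)>2-\varepsilon$ for the other.
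\end{enumerate}
\end{theorem}

Theorems~\ref{theo:dim}c and~\ref{theo:critical}a answer the question from \cite{KO}: \emph{the set of values of $\dimH(P)$ at $\lmin=0$ is $\{0\}\cup[1,2]$.} Part b) shows that \eqref{eq:formula} cannot be repaired by any expression in the functions $\lambda^*$ and $\nu\mapsto\nu(P)$.

\subsection{Systems without bunching}

\begin{theorem}[Sharpness]\label{theo:unbunched}
None of (O), (U), (S) is assumed here.
\begin{enumerate}[a)]
\item If $\lmin<0$, then $P$ is residual and $\dimH(P)\ge1+D$.
\item Consider the translates $f_\theta+t$ that map $I$ into its interior. For all but countably many of those with $\lmin<0$, we have $\dimH(P)=1+D=2$.
\item Let $T$ be the baker map with $a=1/2$, let $r\in\N$ and $\varepsilon>0$. There are $g\in C^\infty(\T)$ and $p\in C^r(\T^2)$ such that the sigmoidal maps
\[
f_{(\xi,x)}(y)=e^{g(x)}F(y)+p(\xi,x)
\]
satisfy $\lmin<0$ and $D<\varepsilon$, but $\dimH(P)>2-\varepsilon$.
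\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether there is a $C^\infty$ example as in part c). Nor do we know whether Theorem~\ref{theo:dim}a holds without (O) and (U).
\end{remark}

\section{Proofs of the main results}

We write $\theta=(\xi,x)$, where $\xi=(\theta_i)_{i\ge0}$ is the \emph{future} and $x=(\theta_i)_{i\le0}$ is the \emph{past} of $\theta$. The local leaves $W^s(\theta)$ and $W^u(\theta)$ consist of the points with the same future and the same past as $\theta$, respectively. Let
\[
S_ng=\sum_{j=0}^{n-1}g\circ T^j,\qquad S_n^-g=\sum_{j=1}^{n}g\circ T^{-j}.
\]
The letter $C$ stands for varying constants. Fix $\rho<1$ such that $\theta_i=\theta_i'$ for $|i|\le k$ implies
\[
\dist(\theta,\theta')^\alpha+\|f_\theta-f_{\theta'}\|+\|\log f'_\theta-\log f'_{\theta'}\|\le C\rho^k .
\]
We use the following standard facts \cite{Bowen,Barreira}.
\begin{enumerate}
\item[(B1)] If $\theta'\in W^s(\theta)$, then $\dist(T^n\theta,T^n\theta')\le Ce^{-S_n\chi^s(\theta)}\dist(\theta,\theta')$. If $\theta'\in W^u(\theta)$, then $\dist(T^{-n}\theta,T^{-n}\theta')\le Ce^{-S_n^-\chi^u(\theta)}\dist(\theta,\theta')$.
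\item[(B2)] The cylinder $[\theta_{-n}\dots\theta_0]$ can be covered by $Ce^{S_n^-\chi^s(\theta)}$ balls of radius $e^{-S_n^-\chi^s(\theta)}$.
\item[(B3)] A Gibbs measure $\nu$ is mixing and has full support. On each cylinder $[\theta_0]$ it is equivalent to the product of its future and past marginals. A union of local unstable leaves of full $\nu$-measure has dimension at least $1+\Delta(\nu)$.
\item[(B4)] Entropy is upper semi-continuous. Every $\nu\in\cM$ is a weak limit of Gibbs measures $\nu_n$ with $\Delta(\nu_n)\to\Delta(\nu)$. (Take Markov approximations of $(1-t)\nu+tm$.)
\end{enumerate}

The next two lemmas are of a routine nature and are proved in the appendix.

\begin{lemma}\label{lem:lambda}
The function $\lambda^*$ is upper semi-continuous and is the integral of its values on the ergodic components. Its infimum over all Gibbs measures is $\lmin$. Every invariant graph for $\nu$ has exponent at most $\lambda^*(\nu)$, and for ergodic $\nu$ there is one with exponent $\lambda^*(\nu)$.
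\end{lemma}

\begin{lemma}\label{lem:thermo}
Let $g$ be H\"older, and suppose that
\[
E(g):=\{\theta:\liminf_n\tfrac1nS_n^-g(\theta)\le0\}
\]
is not empty. Then $D_g:=\max\{\Delta(\nu):\int g\,d\nu\le0\}$ exists, and $\dimH E(g)\le1+D_g$.

If $\int g\,d\nu<0$ for some $\nu\in\cM$, then the maximizer $\nu_g$ is unique and is a Gibbs measure. If in addition $\int g\,dm\ge0$, then $\int g\,d\nu_g=0$.
\end{lemma}

Replacing the fibre maps along the backward orbit one at a time gives, for $\theta'\in W^u(\theta)$,
\begin{equation}\label{eq:tele}
|\varphi^\pm(\theta)-\varphi^\pm(\theta')|\le\sum_{n\ge0}\|(f^n_{T^{-n}\theta})'\|\cdot\|f_{T^{-n-1}\theta}-f_{T^{-n-1}\theta'}\|.
\end{equation}

\begin{lemma}\label{lem:pinch}
\begin{enumerate}[a)]
\item Let $\nu$ be a Gibbs measure with $\lambda^*(\nu)<0$. For $\nu$-a.e.\ $\theta$ we have $W^u(\theta)\subseteq P$, and $|\varphi^\pm(\theta')-\varphi^\pm(\theta'')|\le C_\theta\rho^k$ whenever $\theta',\theta''\in W^u(\theta)$ agree up to index $k$.
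\item Let $\psi$ be invariant along the backward orbit of $\theta$, let $g=\log f'(\psi)$, and suppose $\theta\notin E(g)$. Then there are $c(\theta)>0$ and positive numbers $\eta_n\to0$ such that
\[
f^n_{T^{-n}\theta}\big(\psi(T^{-n}\theta)+\eta_n\big)\ge\psi(\theta)+c(\theta)\quad\text{for all }n .
\]
In particular $\theta\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\Phi_n(\theta)=\log\|(f^n_\theta)'\|$, and choose $N$ with $\int\Phi_N\,d\nu<0$. The sequence $(\Phi_n)$ is subadditive and $\Phi_N$ is H\"older. So for all $\theta'\in W^u(\theta)$,
\[
\Phi_n(T^{-n}\theta')\le C+\sum_{1\le j\le n/N}\Phi_N(T^{-jN}\theta).
\]
As $\nu$ is ergodic for $T^N$, there is $c>0$ such that $\|(f^n_{T^{-n}\theta'})'\|\le C_\theta e^{-cn}$ on $W^u(\theta)$ for a.e.\ $\theta$. Hence $W^u(\theta)\subseteq P$, and \eqref{eq:tele} gives the estimate.

b) Choose $0<\epsilon<\liminf\frac1nS_n^-g(\theta)$. Choose $\delta>0$ so small that every $\log f'_\omega$ varies by at most $\epsilon$ on intervals of length $\delta$, and that $f_\omega(y)+\delta\in I$ for all $(\omega,y)$. Put
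\[
c(\theta)=\delta\inf_{n\ge0}e^{S_n^-g(\theta)-\epsilon n},\qquad \eta_n=c(\theta)\,e^{\epsilon n-S_n^-g(\theta)}.
\]
Then $\eta_n\le\delta$ and $\eta_n\to0$. The map $f_{T^{-n}\theta}$ sends $\psi(T^{-n}\theta)+\eta_n$ to a point not below
\[
\psi(T^{-n+1}\theta)+e^{g(T^{-n}\theta)-\epsilon}\eta_n=\psi(T^{-n+1}\theta)+\eta_{n-1}.
\]
The claim follows by monotonicity.
\end{proof}

The following lemma takes the place of the strong stable fibres of \cite{KO}. It needs only Hypothesis~\ref{hyp}.

\begin{lemma}\label{lem:stable}
Let $\nu$ be a Gibbs measure, and let $\psi$ be an invariant graph for $\nu$ with exponent $\lambda>0$. There are a set $\Xi$ of futures of full measure and a function $\gamma$ on $\{(\xi,x):\xi\in\Xi\}$ with the following properties:
\begin{enumerate}[i)]
\item $\gamma=\psi$ almost everywhere;
\item $|\gamma(\xi,x)-\gamma(\xi,x')|\le C_\xi\rho^k$ if $x$ and $x'$ agree at the indices $-k,\dots,0$;
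\item $\varphi^-\le\gamma\le\varphi^+$ on the whole domain of $\gamma$.
\end{enumerate}
Under (S), the constant $C_\xi$ can be chosen independently of $\xi$.
\end{lemma}

\begin{proof}
Let $g=\log f'(\psi)$. Fix $\epsilon\in(0,\lambda)$ with $\vartheta:=e^{2\epsilon}\rho<1$, and choose $\delta$ as in the previous proof. By the theorems of Lusin and Birkhoff, there are a compact set $G$ with $\nu(G)>1/2$ and a constant $K$ such that $\psi|_G$ is continuous and $S_k^-g\ge\epsilon k-K$ on $G$ for all $k\ge0$. Let $Z$ be an invariant set of full measure on which $\psi$ is invariant, $\frac1nS_ng\to\lambda$, and $\frac1nS_n1_G\to\nu(G)$.

Fix $\theta\in Z$. For $\theta'\in Z\cap W^s(\theta)$, put $e_j=|\psi(T^j\theta)-\psi(T^j\theta')|$. We claim that
\begin{equation}\label{eq:shadow}
e_j\le C_\theta\vartheta^j\quad(j\ge0),
\end{equation}
with $C_\theta$ independent of $\theta'$.

Since $\nu(G)>1/2$, there are infinitely many $n$ with $T^n\theta,T^n\theta'\in G$, and $e_n\to0$ along them. Fix such an $n$, write $g_i=g(T^i\theta)$, and define
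\[
b_n=e_n,\qquad b_j=e^{\epsilon-g_j}(b_{j+1}+C\rho^j)\quad(j<n).
\]
The bound $|S_jg(\theta)-j\lambda|\le\epsilon j+C_\theta$ implies $\sum_{i=j}^l(g_i-\epsilon)\ge-2\epsilon l-C_\theta$ for $j\le l$. Together with $T^n\theta\in G$, this gives
\[
b_j=e^{-\sum_{i=j}^{n-1}(g_i-\epsilon)}e_n+C\sum_{l=j}^{n-1}e^{-\sum_{i=j}^{l}(g_i-\epsilon)}\rho^l\le e^Ke_n+C_\theta\vartheta^j .
\]
So there is $j_0$, depending only on $\theta$, such that $b_j\le\delta$ for $j_0\le j\le n$ once $n$ is large.

We show $e_j\le b_j$ in this range by downward induction. If $e_{j+1}\le b_{j+1}$, then
\[
|f_{T^j\theta}(\psi(T^j\theta))-f_{T^j\theta}(\psi(T^j\theta'))|\le e_{j+1}+C\rho^j\le e^{g_j-\epsilon}b_j .
\]
The map $f_{T^j\theta}$ is strictly increasing, and its derivative is at least $e^{g_j-\epsilon}$ within distance $\delta$ of $\psi(T^j\theta)$. This forces $e_j\le b_j$. Letting $n\to\infty$ proves \eqref{eq:shadow} for $j\ge j_0$. Enlarging $C_\theta$ covers the remaining $j$.

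Now let $\theta',\theta''\in Z\cap W^s(\theta)$, and put $e_j'=|\psi(T^j\theta')-\psi(T^j\theta'')|$. By the mean value theorem,
\[
e_j'\le\frac{e_{j+1}'+\|f_{T^j\theta'}-f_{T^j\theta''}\|}{f'_{T^j\theta'}(z_j)}
\]
for some $z_j$ between $\psi(T^j\theta')$ and $\psi(T^j\theta'')$. By \eqref{eq:shadow} and the H\"older continuity of $\log f'$,
\[
\Gamma_j:=\prod_{i=0}^jf'_{T^i\theta'}(z_i)\ge C_\theta^{-1}e^{S_{j+1}g(\theta)}\longrightarrow\infty .
\]
As the $e_j'$ are bounded, iteration yields
\begin{equation}\label{eq:holder}
|\psi(\theta')-\psi(\theta'')|\le\sum_{j\ge0}\Gamma_j^{-1}\|f_{T^j\theta'}-f_{T^j\theta''}\|.
\end{equation}
If $\theta'$ and $\theta''$ agree from index $-k$ on, the right-hand side is at most $C_\theta\rho^k$. Under (S), (B1) bounds its $j$-th term by $C\kappa^j\dist(\theta',\theta'')^\alpha$, and then the constant does not depend on $\theta$.

By (B3), the set $Z$ is dense in almost every local stable leaf. On each such leaf, let $\gamma$ be the continuous extension of $\psi|_Z$. Then i) and ii) hold. On $Z$ we have $\varphi^-\le\psi\le\varphi^+$, so iii) follows from the semi-continuity of $\varphi^\pm$.
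\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
Let $\psi$ be any invariant graph of a Gibbs measure with positive exponent. At least one exists by Lemma~\ref{lem:lambda}. Take $\Xi$ and $\gamma$ from Lemma~\ref{lem:stable}, and write $\varphi=\varphi^\pm|_P$. By iii), $\gamma=\varphi$ wherever both are defined. Fix $L>\max\{\sup f',\,1/\inf f'\}$, and fix $c\in(0,1)$ with $L^c\rho<1$.

\smallskip
\emph{Cases (O) and (U).} We claim that $P$ is a union of local unstable leaves and that
\begin{equation}\label{eq:u-holder}
|\varphi^\pm(\theta)-\varphi^\pm(\theta')|\le C\dist(\theta,\theta')^\alpha\quad\text{for }\theta'\in W^u(\theta).
\end{equation}
Under (O) the functions $\varphi^\pm$ are constant on these leaves, so there is nothing to prove. Under (U), inequality \eqref{eq:u-holder} follows from \eqref{eq:tele} and (B1). If moreover $\theta'\in P$, then \eqref{eq:u-holder} at the points $T^{-n}\theta$ and $T^{-n}\theta'$ gives
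\[
(\varphi^+-\varphi^-)(\theta)\le\|(f^n_{T^{-n}\theta})'\|\cdot 2C\dist(T^{-n}\theta,T^{-n}\theta')^\alpha\le C\kappa^n .
\]
So $\theta\in P$, and the claim is proved.

Thus $P=\{(\xi,x):x\in X\}$ for a non-empty set $X$ of pasts. As $P$ is invariant and $\Sigma$ is mixing, $X$ is dense.

For each symbol $i$, fix a future $\xi^i\in\Xi$ that starts with $i$. Let $(\xi,x),(\xi,x')\in P$, where $x$ and $x'$ agree at the indices $-n,\dots,0$. Put $k=\lfloor cn\rfloor$. Let $\xi'$ agree with $\xi$ up to index $k$ and continue from there as $\xi^i$, where $i=\xi_k$.

The points $T^k(\xi',x)$ and $T^k(\xi',x')$ lie in $P$ and have the future $\xi^i$. By Lemma~\ref{lem:stable}ii, their $\varphi$-values differ by at most $C\rho^n$. Pulling back $k$ steps gives $|\varphi(\xi',x)-\varphi(\xi',x')|\le CL^k\rho^n$. With \eqref{eq:u-holder} we obtain
\[
|\varphi(\xi,x)-\varphi(\xi,x')|\le C\rho^k+CL^k\rho^n ,
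\]
which is exponentially small in $n$.

Together with \eqref{eq:u-holder}, this shows that $\varphi$ is H\"older on $P$. Its extension $\hat\varphi$ to $\Sigma$ is invariant by continuity. For $\xi\in\Xi$, the continuous functions $\gamma(\xi,\cdot)$ and $\hat\varphi(\xi,\cdot)$ agree on a dense set. Hence $\psi=\hat\varphi$ almost everywhere.

\smallskip
\emph{Case (S).} Here the two coordinates exchange their roles. There is a Gibbs measure with $\lambda^*<0$. So by Lemma~\ref{lem:pinch}a, $P$ is dense, and for each symbol $i$ there is a past $x^i$ ending in $i$ whose leaf has the properties stated there.

Let $\xi,\xi'\in\Xi$ agree up to index $n$, and let $x$ be any compatible past. Put $k=\lfloor cn\rfloor$. Let $x'$ agree with $x$ at the indices $-k,\dots,0$ and continue to the left as $x^i$, where $i=x_{-k}$.

The points $T^{-k}(\xi,x')$ and $T^{-k}(\xi',x')$ lie on the leaf of $x^i$. Pushing forward $k$ steps shows that $(\xi,x'),(\xi',x')\in P$ and that their $\varphi$-values differ by at most $CL^k\rho^n$. The uniform estimate in Lemma~\ref{lem:stable} now gives
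\[
|\gamma(\xi,x)-\gamma(\xi',x)|\le C\rho^k+CL^k\rho^n .
\]
So $\gamma$ extends to a H\"older function $\hat\varphi$ on $\Sigma$. This function equals $\psi$ almost everywhere, and hence it is invariant everywhere. It therefore lies between $\varphi^-$ and $\varphi^+$ and equals $\varphi$ on the dense set $P$. In particular it does not depend on $\psi$ or on the Gibbs measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:unbunched}a]
Let $\lambda^*(\nu_0)<0$ and $\lambda^*(\nu)\le0$. The measures $(1-t)\nu+t\nu_0$, $t\in(0,1]$, have $\lambda^*<0$. By (B4) and the upper semi-continuity of $\lambda^*$, there are Gibbs measures $\nu_n$ with $\lambda^*(\nu_n)<0$ and $\Delta(\nu_n)\to\Delta(\nu)$. By Lemma~\ref{lem:pinch}a and (B3), the $G_\delta$-set $P$ is dense and $\dimH(P)\ge1+\Delta(\nu_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dim}]
In part b), residuality and the lower bound have just been proved. In parts a) and c), suppose that $P\ne\emptyset$. We must show $\lmin\le0$ and the bounds in c). As seen in the proof of Theorem~\ref{theo:rigid}, $P$ contains a local unstable leaf, so $\dimH(P)\ge1$.

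If $\lambda^*(m)\le0$, then $\lmin\le0$ and $D=D^+=1$, and $m$ is the only maximizer. All assertions follow in this case.

Let $\lambda^*(m)>0$. Theorem~\ref{theo:rigid} provides $\hat\varphi$, and $g:=\log f'(\hat\varphi)$ is H\"older. By that theorem and Lemma~\ref{lem:lambda},
\begin{align}
\int g\,d\nu&\le\lambda^*(\nu)&&\text{for all }\nu\in\cM,\label{eq:cmp1}\\
\lambda^*(\nu)&\le\max\Big\{0,\int g\,d\nu\Big\}&&\text{for all Gibbs measures }\nu.\label{eq:cmp2}
\end{align}
Lemma~\ref{lem:pinch}b gives $P\subseteq E(g)$. Hence $\dimH(P)\le1+D_g$ by Lemma~\ref{lem:thermo}. Let $\nu_g$ be a maximizer for $D_g$.

Suppose that $\int g\,d\nu<0$ for some $\nu$. By \eqref{eq:cmp1}, this is so in part b). Then $\nu_g$ is unique and Gibbs, and $\lambda^*(\nu_g)\le0$ by \eqref{eq:cmp2}. By \eqref{eq:cmp1}, every measure admissible for $D$ is admissible for $D_g$. So $D=D_g$, and $\nu_g$ is the only maximizer for $D$. This proves b).

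In general, approximate $\nu_g$ by Gibbs measures $\nu_n$ as in (B4). Then \eqref{eq:cmp2} gives $\limsup\lambda^*(\nu_n)\le0$. Hence $\lmin\le0$ and $D_g\le D^+$. This proves a) and the first claim of c).

For sigmoidal maps it remains to show $D_g\le D$ when $\int g\,d\nu\ge0$ for all $\nu$. In that case almost every ergodic component of $\nu_g$ gives $\hat\varphi$ the exponent zero. So $\lambda^*(\nu_g)=0$ by Proposition~\ref{prop:three}, and $D_g\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:unbunched}b]
We mark objects belonging to $f_\theta+t$ with the index $t$. If $\lmin<0$ and $\lambda^*_t(m)\le0$, then $D_t=1$, and $\dimH(P_t)=2$ by part a). So it suffices to show that the set $\mathcal T$ of parameters with $\lmin<0<\lambda^*_t(m)$ is countable.

For $t\in\mathcal T$, choose an invariant graph $\psi_t$ for $m$ with positive exponent. Let $\gamma_t$ be given by Lemma~\ref{lem:stable}. Let $c_t$ be the function from Lemma~\ref{lem:pinch}b, which is measurable and a.e.\ positive. By Lemma~\ref{lem:pinch}a, $P_t$ meets every local stable leaf in a dense $G_\delta$-set.

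Let $t<t'$ belong to $\mathcal T$. On almost every local stable leaf, $\gamma_t=\varphi_t^+\le\varphi_{t'}^+=\gamma_{t'}$ holds on the dense subset $P_t\cap P_{t'}$. So $\psi_t\le\psi_{t'}$ almost everywhere, and invariance improves this to $\psi_{t'}\ge\psi_t+(t'-t)$. Apply Lemma~\ref{lem:pinch}b with $n$ so large that $\eta_n\le t'-t$. By monotonicity in $y$ and in $t$, we get $\psi_{t'}\ge\psi_t+c_t$ almost everywhere.

Hence the non-empty open intervals $\big(\int\psi_t\,dm,\int(\psi_t+c_t)\,dm\big)$, $t\in\mathcal T$, are pairwise disjoint.
\end{proof}

\section{Construction of the examples}

In this section $T$ is a baker map, and $\xi,x$ are again real coordinates.

\begin{proof}[Proof of Theorem~\ref{theo:critical}]
All examples have the form
\[
f_x(y)=\frac{F(y)}{e^{-g(x)}+\beta(x)F(y)}
\]
with smooth and uniformly small functions $g\ge0$ and $\beta$. These maps are M\"obius transforms of $F$, so they are sigmoidal.

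Choose $M>0$ with $(1+M^2)^{-3/2}>\max\{a,1-a\}$. The map $F$ sends $J=[-M,M]$ into its interior, satisfies $F'>\max\{a,1-a\}$ on $J$, and has an iterate that sends $\R$ into the interior of $J$. These properties persist for small $g$ and $\beta$, so the hypotheses of \cite{KO} hold. We may compute $\varphi^\pm$ with $I=[-2,2]$.

The graph $y=0$ is invariant with exponent $\int g\,d\nu\ge0$. By Proposition~\ref{prop:three}, $\lambda^*(\nu)=\int g\,d\nu$. In the coordinate $u=1/|y|$, the fibre maps are
\begin{equation}\label{eq:u}
u\mapsto e^{-g(x)}\sqrt{u^2+1}\pm\beta(x)\qquad\text{on }\{\pm y>0\}.
\end{equation}

\smallskip
a) Here $g=0$ and $\beta=\epsilon(t-\cos2\pi x)$. We first show $P\subseteq E(\beta)$. Let $\theta\notin E(\beta)$, and choose $0<c<\liminf\frac1nS_n^-\beta(\theta)$. Put $u_n=u_0+S_n^-\beta(\theta)-cn$, with $u_0$ so large that $u_n\ge\max\{1,1/(2c)\}$ for all $n$. Then
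\[
\sqrt{u_n^2+1}-\beta(T^{-n}\theta)\le u_n+c-\beta(T^{-n}\theta)=u_{n-1}.
\]
So $f_{T^{-n}\theta}(-1/u_n)\le-1/u_{n-1}$, and hence $\varphi^-(\theta)\le-1/u_0<0\le\varphi^+(\theta)$.

It follows that $P=\emptyset$ for $t>1$. For $t\le1$, Lemma~\ref{lem:thermo} gives $\dimH(P)\le1+d(t)$.

Next let $\nu$ be ergodic with $\int\beta\,d\nu=0$. Suppose that the invariant set $\{\varphi^+>0\}$ has full measure. For $u=1/\varphi^+$, the function
\[
u\circ T-u=\beta+\big(\sqrt{u^2+1}-u\big)
\]
is bounded and has positive integral. Then $u\circ T^n\to\infty$ almost everywhere, which contradicts Poincar\'e recurrence. The same argument applies to $\varphi^-$. So $\nu(P)=1$.

For $t\in[0,1)$, apply this to the Gibbs measure $\nu_\beta$ from Lemma~\ref{lem:thermo}, noting that $\int\beta\,dm=\epsilon t\ge0$. By (B3), $\dimH(P)\ge1+d(t)$. For $t=1$, apply it to the point mass at the fixed point, which gives $\dimH(P)\ge1$.

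We have $d(0)=\Delta(m)=1$. Also $d(1)=0$, because only measures concentrated on $x=0$ are admissible. The function $d$ is non-increasing and upper semi-continuous, hence continuous from the left. Mixing a maximizer with a small multiple of the point mass at the fixed point shows continuity from the right.

\smallskip
b) Fix $q\ge3$ with $2/q<\varepsilon$. A \emph{$+$block} is a binary word of length $q$ that begins with $01$. A \emph{$-$block} is a binary word of length $q^2$ that begins with $01^q$. Let $K_\pm\subseteq\T$ be the union of the forward $\tau$-orbits of all points whose binary expansion is a concatenation of $\pm$blocks. These sets are compact and $\tau$-invariant. They are disjoint, because their points have unique expansions, and $1^q$ occurs in those from $K_-$ but not in those from $K_+$.

Choose a small $C^\infty$ function $g\ge0$ with zero set $K_+\cup K_-$. Then $\lmin=0$. For the first system let $\beta\equiv\epsilon$. For the second, choose $\beta\in C^\infty(\T)$ with $|\beta|\le\epsilon$ and $\beta=\pm\epsilon$ near $K_\pm$. Put $y_*=2\epsilon/(1-\epsilon^2)$.

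In the first system, \eqref{eq:u} gives $f_x(-y_*)\le-y_*$ for all $x$. So $P=\emptyset$.

In the second system, let $\nu$ be ergodic. If $\int g\,d\nu>0$, then $\nu(P)=0$ by Lemma~\ref{lem:pinch}b. Otherwise $x\in K_+$ almost surely or $x\in K_-$ almost surely. Over $K_\pm$ the fibre maps fix both $0$ and $\mp y_*$, so again $\nu(P)=0$.

Let $L\ge1$ be a Lipschitz constant of all fibre maps. Choose multiples $n_j$ of $q^2$ with $n_j/L^{t_{j-1}}\to\infty$, where $t_j=n_1+\dots+n_j$. Let $X$ be the set of those $x$ whose digits at the positions $t_{j-1}+1,\dots,t_j$ form a concatenation of $+$blocks for odd $j$ and of $-$blocks for even $j$. The prescribed digits have upper density at most $2/q$. So $\dimH(\T\times X)\ge2-2/q$.

Let $\theta\in\T\times X$, and let $j$ be odd. For $t_{j-1}<k\le t_j$, the point $\tau^kx$ is within $2^{k-t_j}$ of $K_+$. So the sum of $g(\tau^kx)$ over these $k$ is bounded, and $\beta(\tau^kx)=\epsilon$ for $t_{j-1}<k\le t_j-k_0$, where $k_0$ is a constant. By \eqref{eq:u}, each of these latter steps sends $u$ to at least $e^{-g}u+\epsilon$ on the side $y>0$. Therefore $\varphi^+(T^{-t_{j-1}}\theta)\le C/n_j$ for large $j$, and
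\[
\varphi^+(\theta)\le CL^{t_{j-1}}/n_j\longrightarrow0 .
\]
The even $j$ give $\varphi^-(\theta)=0$ in the same way. Hence $\T\times X\subseteq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:unbunched}c]
We start from a system with the invariant line $y=0$. After a long contracting stretch, a tiny perturbation pushes the whole fibre to one side of this line, where it collapses. A second perturbation later cancels the first. Both act only if a long stretch of the future is free of such events. This makes them rare for every invariant measure, but it costs almost no dimension.

\smallskip
\emph{Step 1: Parameters.} We have $\xi=\sum_{i\ge0}\theta_i2^{-i-1}$ and $x=\sum_{i\ge1}\theta_{-i}2^{-i}$. Choose $\delta\in(0,1/4]$ with $d(1-2\delta)<\varepsilon$, and an integer $K\ge28/\delta$. Put $g_0(x)=1-\delta-\cos2\pi x$.

Let $\cB$ be the set of words of length $\ell$ that begin and end with $01$ and on whose cylinder $S_\ell g_0\ge\ell/2$. We have $\int g_0\,dm\ge3/4$, and the oscillation of $S_\ell g_0$ on such a cylinder is bounded independently of $\ell$. By the ergodic theorem we can fix $\ell>9$ so large that
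\[
\#\cB\ge2^{\ell-5}\qquad\text{and}\qquad(1-5/\ell)(2-9/\ell)>2-\varepsilon .
\]
Finally choose $\Lambda\ge2$ with
\begin{equation}\label{eq:Lambda}
e^{\delta\Lambda/2}>4^{\,r(K+5)\ell},
\end{equation}
and put $g=\Lambda g_0$. Then $g\le2\Lambda$ and $g(0)=-\delta\Lambda$. The latter gives $\lmin<0$ for any choice of $p$. From now on, constants $C$ may depend on all these parameters, but not on the objects $N$ and $W$ introduced next.

\smallskip
\emph{Step 2: Patterns.} Let $L_0=\ell(\ell+1)$. For $N\ge2\ell+3$, put $n=\ell N$ and $n'=n+N$. An \emph{$N$-pattern} is a word
\[
W=1^\ell\,0^NA\,0^N\,1^\ell\,G\,Z,\qquad |A|=|G|=n,\quad|Z|=Kn,
\]
such that $A$ does not contain $1^\ell$, while every subword of $Z$ of length $L_0$ does. The word $G$ is arbitrary. Note that $|W|\le(K+5)\ell N$.

Call $0^NA0^N$ the \emph{window} of $W$. Let $C_W$ be the cylinder in which $W$ is placed so that $A$ starts at index $0$.

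In any sequence, a window is a maximal interval of indices that meets no occurrence of $1^\ell$, and its length determines $N$. Hence the cylinders $T^kC_W$, for all patterns $W$ and $-N\le k<n'$, are pairwise disjoint. They correspond to dyadic rectangles with sides at least $2^{-|W|}$, and $T^k$ is affine on $C_W$ for these $k$.

\smallskip
\emph{Step 3: The perturbation.} Write $\tilde f_\theta=e^{g(x)}F$ for the unperturbed maps. On $C_W$, put $S_k=S_kg$ and $R=\big(\sum_{k=0}^{n'-1}e^{2S_k}\big)^{1/2}$. Since $F(y)^{-2}=y^{-2}+1$, induction gives
\begin{equation}\label{eq:explicit}
\tilde f^{\,n'}_\theta(y)=e^{S_{n'}}R^{-1}F(Ry).
\end{equation}
The second coordinate of $T^k\theta$ equals $2^{-k}x$ plus a constant on $C_W$. So the derivatives of $S_k$ of orders $1,\dots,r$ are bounded by $C$. Consequently $\max R\le C\min R$ on $C_W$, and the derivatives up to order $r$ of $R^{-1}$ and of $e^{S_{n'}}$ are bounded by $C$ times these functions.

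After $j$ consecutive zeros, the second coordinate is at most $2^{-j}$. So the sum of $g$ along a block $0^N$ is at most $-\delta\Lambda N+C$. In particular,
\begin{equation}\label{eq:contract}
e^{S_{n'}}R^{-1}\le e^{S_{n'}-S_n}\le Ce^{-\delta\Lambda N}.
\end{equation}

Fix a $C^\infty$ function $b:(0,1)^2\to[0,1]$ with compact support and with $b=1$ on $[1/4,3/4]^2$. Let $b_W$ be its affine copy on the rectangle $C_W$. Define $B>0$ by $\sinh B=e^{-\delta\Lambda N/2}\min_{C_W}R$. Then $B\le CN$. On $C_W$, put
\[
y_W=R^{-1}\sinh(Bb_W),\qquad z_W=\tilde f^{\,n'}_\theta(y_W)=e^{S_{n'}}R^{-1}\tanh(Bb_W).
\]
The last identity follows from \eqref{eq:explicit} and $F\circ\sinh=\tanh$. Now define
\[
p=\begin{cases}y_W\circ T&\text{on }T^{-1}C_W,\\ -z_W\circ T^{-(n'-1)}&\text{on }T^{n'-1}C_W,\\ 0&\text{elsewhere.}\end{cases}
\]
Each piece is smooth and has compact support in an open rectangle.

By the chain rule and the inequality $B\cosh B\le(1+B)\sinh B$, the $C^r$-norm of $\sinh(Bb_W)$ is at most $CN^r2^{r|W|}\sinh B$. That of $\tanh(Bb_W)$ is at most $CN^r2^{r|W|}$. Composition with the affine maps costs another factor $2^{r|W|}$. With \eqref{eq:contract}, both pieces therefore have $C^r$-norm at most
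\[
CN^r4^{r(K+5)\ell N}e^{-\delta\Lambda N/2}.
\]
For fixed $N$ there are finitely many pieces, and they have disjoint supports. By \eqref{eq:Lambda} the bounds are summable over $N$. So $p\in C^r(\T^2)$. We take for $I$ a large interval containing the range of all $f_\theta$ in its interior.

\smallskip
\emph{Step 4: $D<\varepsilon$.} Let $O$ be the union of the sets $T^kC_W$ with $0\le k<n'$. Define
\[
\psi(T^k\theta)=\tilde f^{\,k}_\theta(y_W(\theta))\quad(\theta\in C_W,\ 0\le k<n'),\qquad\psi=0\text{ off }O.
\]
The cylinders $T^{-1}C_W$ and $T^{n'}C_W$ do not meet $O$. By the choice of $p$, the function $\psi$ is invariant everywhere. Since $|\psi|\le e^{2\Lambda}$,
\[
\log f_\theta'(\psi(\theta))=g-\tfrac32\log(1+\psi^2)\ge g-7\Lambda\,1_O .
\]

Let $\theta\in C_W$ and $0\le k<n'$. Follow the orbit from time $k$ to the end of $Z$, which takes at least $Kn$ steps. Every visit to $O$ occurs at an index that lies in some window. Windows are longer than $L_0$ and do not contain $1^\ell$, so they can meet $Z$ only in its first or last $L_0$ positions. The number of visits is therefore at most $n'+\ell+n+2L_0\le4n$.

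It follows that every forward orbit splits into finite segments, each of which spends at most the proportion $4/K$ of its time in $O$; points outside $O$ serve as segments of length one. By Birkhoff's theorem, $\nu(O)\le4/K$ for all $\nu\in\cM$. Lemma~\ref{lem:lambda} now gives
\[
\lambda^*(\nu)\ge\int g\,d\nu-\frac{28\Lambda}{K}\ge\Lambda\Big(1-2\delta-\int\cos(2\pi x)\,d\nu\Big).
\]
Hence $D\le d(1-2\delta)<\varepsilon$.

\smallskip
\emph{Step 5: A set of large dimension.} Divide $\Z$ into slots $[i\ell,(i+1)\ell)$. Choose multiples $N_j$ of $4\ell$ with $N_{j+1}\ge20N_j$ and $N_{j+1}/N_j\to\infty$, and put $n_j=\ell N_j$. Let $Y$ be the set of sequences with the following three properties.
\begin{itemize}
\item The slots with $i\ge0$ and $i\equiv1\pmod\ell$ contain $1^\ell$.
\item For each $j$, a word $1^\ell0^{N_j}A_j0^{N_j}1^\ell$ with $|A_j|=n_j$ ends just before index $-n_j/4$.
\item All remaining slots, including those inside the $A_j$, are \emph{free}: they contain arbitrary words from $\cB$.
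\end{itemize}
The non-free slots have density $1/\ell$ in the future and upper density at most $8/\ell$ in the past. Fill the free slots independently and uniformly. The mass distribution principle then gives
\[
\dimH(Y)\ge(1-5/\ell)(2-9/\ell)>2-\varepsilon .
\]

\smallskip
\emph{Step 6: $Y\subseteq P$.} Let $\theta\in Y$, fix a large $j$, and drop it from the notation. Concatenations of words from $\cB$ do not contain $1^\ell$. So the $j$-th word, followed by the next $(K+1)n$ symbols of $\theta$, is an $N$-pattern $W$; its part $Z$ starts at index $3n/4$. Thus $\omega:=T^{-(n/4+\ell+n')}\theta\in C_W$.

The two slots adjacent to $W$ are free. So $W$ is preceded and followed by $01$, which gives $b_W(\omega)=1$. Therefore
\[
y_0:=y_W(\omega)\ge C^{-1}e^{-\delta\Lambda N/2}.
\]

We follow the interval $I$ from $T^{-N}\omega$ to $\theta$. By the disjointness in Step~2, $p$ vanishes along the window except at $T^{-1}\omega$ and $T^{n'-1}\omega$. After the first $N$ steps, the image lies within $Ce^{-\delta\Lambda N}$ of $y_0$. Hence it lies in $[y_0/2,\infty)$.

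The next $n'$ steps apply \eqref{eq:explicit}, followed by a translation. We have $1-F(z)\le z^{-2}$ for $z>0$, and $R\ge e^{S_n}\ge e^{\Lambda n/2}$ by the definition of $\cB$. Using \eqref{eq:contract}, the image now has length at most
\[
C(Ry_0)^{-2}\le Ce^{-\Lambda n+\delta\Lambda N}\le Ce^{-3\Lambda n/4}.
\]
Each of the remaining $n/4+\ell$ steps expands by at most $e^{2\Lambda}$. So
\[
\varphi^+(\theta)-\varphi^-(\theta)\le Ce^{-\Lambda n_j/4}
\]
for all large $j$, that is, $\theta\in P$.
\end{proof}

\appendix
\section{Further proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
The functions $\Phi_n(\theta)=\log\|(f^n_\theta)'\|$ are continuous and subadditive. So $\lambda^*(\nu)=\inf_n\frac1n\int\Phi_n\,d\nu$ is upper semi-continuous. It respects ergodic decompositions by bounded convergence. The statement on Gibbs measures follows from (B4).

Every $f$-invariant measure $\mu$ that projects to $\nu$ satisfies $n\int\log f'\,d\mu\le\int\Phi_n\,d\nu$ for all $n$. This bounds the exponents of invariant graphs by $\lambda^*(\nu)$.

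Let $\nu$ be ergodic. Choose measurably a point $y_n(\theta)$ at which $(f^n_\theta)'$ is maximal, and put
\[
\mu_n=\frac1n\sum_{j=0}^{n-1}f^j_*\big((\mathrm{id},y_n)_*\nu\big).
\]
Then $\int\log f'\,d\mu_n=\frac1n\int\Phi_n\,d\nu$. Any limit point of $(\mu_n)$ is invariant, projects to $\nu$, and has exponent $\lambda^*(\nu)$. By the preceding bound, the same holds for almost all of its ergodic components. Since the fibre maps are increasing, each such component is carried by an invariant graph \cite[Theorem 1.8.4]{Arnold}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thermo}]
A suitable limit of empirical measures along the backward orbit of a point of $E(g)$ satisfies $\int g\,d\nu\le0$. The maximum $D_g$ then exists by upper semi-continuity of the entropy.

For $q\ge0$, let $s(q)$ be the number for which $-qg-s(q)\chi^s$ has pressure zero, and let $\nu_q$ be the equilibrium state of this potential. Then
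\begin{equation}\label{eq:sq}
s(q)=\max_{\nu\in\cM}\frac{h_\nu(T)-q\int g\,d\nu}{\int\chi^s\,d\nu}\ge D_g ,
\end{equation}
and $\nu_q$ is the only maximizer. The function $s$ is convex and differentiable, with $s'(q)=-\int g\,d\nu_q\big/\int\chi^s\,d\nu_q$.

Let $\sigma>s(q)$, and choose $\epsilon>0$ with $q\epsilon<(\sigma-s(q))\min\chi^s$. Every point of $E(g)$ satisfies $S_n^-g\le\epsilon n$ for infinitely many $n$. Pick one point with $S_n^-g\le\epsilon n$ in each cylinder $[\theta_{-n}\dots\theta_0]$ that contains such a point. Summing over these points, the Gibbs property of $\nu_q$ gives
\[
\sum e^{-\sigma S_n^-\chi^s}\le e^{n(q\epsilon-(\sigma-s(q))\min\chi^s)}\sum e^{-qS_n^-g-s(q)S_n^-\chi^s}\le Ce^{-cn}
\]
for some $c>0$. By (B2), $E(g)$ has zero $(1+\sigma)$-dimensional Hausdorff measure. Thus $\dimH E(g)\le1+\inf_{q\ge0}s(q)$.

Suppose that this infimum is attained at $q_0$. This is the case if $\int g\,d\nu<0$ for some $\nu$, because then $s(q)\to\infty$. The formula for $s'$ gives $\int g\,d\nu_{q_0}\le0$ and $q_0\int g\,d\nu_{q_0}=0$. So $s(q_0)=\Delta(\nu_{q_0})\le D_g$. By \eqref{eq:sq}, equality holds and $\nu_{q_0}$ is the only maximizer for $D_g$. If $\int g\,dm\ge0$, then $\int g\,d\nu_{q_0}=0$ both for $q_0>0$ and for $q_0=0$, since $\nu_0=m$.

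If the infimum is not attained, then $s'<0$ everywhere, and \eqref{eq:sq} gives
\[
0<\int g\,d\nu_q\le h_{\rm top}(T)/q\qquad\text{and}\qquad s(q)\le\Delta(\nu_q).
\]
Any limit point $\nu$ of $\nu_q$ as $q\to\infty$ therefore has $\int g\,d\nu=0$ and $\inf s\le\Delta(\nu)\le D_g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} L.~Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{Barreira} L.~Barreira, \emph{Dimension and Recurrence in Hyperbolic Dynamics}, Birkh\"auser, 2008.
\bibitem{Bowen} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470, Springer, 1975.
\bibitem{Butler} C.~Butler, Discontinuity of Lyapunov exponents near fiber bunched cocycles, arXiv:1509.04122.
\bibitem{DM} L.~J.~D\'iaz and E.~Matias, Attracting graphs of skew products with non-contracting fiber maps, arXiv:1710.03848.
\bibitem{FKG} S.~Fadaei, G.~Keller and F.~H.~Ghane, Invariant graphs for chaotically driven maps, arXiv:1804.08370.
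\bibitem{HNW} D.~Hadjiloucas, M.~Nicol and C.~Walkden, Regularity of invariant graphs over hyperbolic systems, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{Jager} T.~J\"ager, Quasiperiodically forced interval maps with negative Schwarzian derivative, \emph{Nonlinearity} 16 (2003).
\bibitem{KO12} G.~Keller and A.~Otani, Bifurcation and Hausdorff dimension in families of chaotically driven maps with multiplicative forcing, arXiv:1208.2888.
\bibitem{KO} G.~Keller and A.~Otani, Chaotically driven sigmoidal maps, \emph{Stoch. Dyn.} 18 (2018), 1850009. Numbering as in arXiv:1610.10010.
\bibitem{Livsic} A.~N.~Liv\v sic, Cohomology of dynamical systems, \emph{Math. USSR Izv.} 6 (1972).
\bibitem{Otani} A.~Otani, doctoral thesis, Universit\"at Erlangen-N\"urnberg, 2015 (as cited in \cite{KO}).
\bibitem{Stark} J.~Stark, Regularity of invariant graphs for forced systems, \emph{Ergodic Theory Dynam. Systems} 19 (1999).
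\end{thebibliography}

\end{document}
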